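# Joint CLT for the maximized likelihoods of several dependent high-dimensional models, with application to likelihood ratio tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_1,\dots,x_n$ be i.i.d. vectors with independent, standardized, sub-Gaussian coordinates, and let the responses $y_i$ follow a single-index model. We fit $R$ models to these data. The $r$th minimizes a convex loss with covariates $Q_rx_i$, whose number may be proportional to $n$. The main result is a joint central limit theorem for the $R$ minima, with explicit centering and covariance. As an application, we find the null distribution of the likelihood ratio statistic in high-dimensional logistic regression for any number $k$ of restrictions, up to the threshold where the maximum likelihood estimator ceases to exist. Earlier work in this regime keeps $k$ fixed and assumes Gaussian covariates. We also find the null distribution of the empirical likelihood ratio for a $p$-dimensional mean when $p/n$ stays below $1/2$. Its classical chi-square calibration is valid if and only if $p=o(n^{2/3})$.

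**Keywords:** central limit theorem; likelihood ratio test; logistic regression; empirical likelihood; weighted sample covariance matrices.

*MSC 2020:* Primary 62H15; secondary 62J12, 60F05, 60B20.

## 1. Introduction

Wilks' theorem calibrates a likelihood ratio test by a chi-square law. It is proved for a fixed number of parameters, but is routinely used when that number is comparable to the sample size. Portnoy (1988) extended it to exponential families of dimension $p=o(n^{2/3})$. For several tests on normal populations, the statistic is a linear spectral statistic of a random matrix. The CLT of Bai and Silverstein (2004) then gives the correct law when $p/n\to c>0$; see Bai et al. (2009). Quadratic losses also allow explicit matrix calculations, as in Lam et al. (2026).

Less is known when the maximizer has no closed form. For logistic regression with Gaussian covariates, Sur et al. (2019) and Sur and Candès (2019) showed that the statistic for a *fixed* number $k$ of restrictions converges to a multiple of $\chi^2_k$. Zhao et al. (2022) allowed an arbitrary covariance matrix. For empirical likelihood (Owen, 1990), asymptotic normality was proved for $p=o(n^{1/3})$ by Hjort et al. (2009) and for $p=o(n^{1/2})$ by Chen et al. (2009), although the method breaks down only at $p/n=1/2$ (Tsao, 2004). The universality theorems of Montanari and Saeed (2022) and Han and Shen (2023) describe the leading order of such problems, which does not determine a critical value. Goldstein et al. (2017) obtain normal fluctuations for a single convex feasibility problem with Gaussian data.

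To our knowledge, the null law in the proportional regime has remained open when $k$ grows, even for Gaussian covariates. This includes the overall likelihood ratio test reported with a logistic fit. The statistic is a difference of two strongly dependent maxima of order $n$. One needs their joint law, and the mean of their difference to within $o(\sqrt k)$.

We study this question for the following family of fits.

- **(M1)** The pairs $(x_i,y_i)$, $1\le i\le n$, are i.i.d., and $x_i\in\mathbb R^m$ has independent standardized coordinates.
- **(M2)** For $1\le r\le R$, $Q_r$ is a nonrandom $p_r\times m$ matrix of rank $p_r$, and $\ell_r(u,y)$ is convex in $u$.

Let $\mathcal S_r$ be the row space of $Q_r$ and $P_r$ the orthogonal projection onto it. The statistics of interest are
$$L_r=\inf_{w\in\mathcal S_r}\sum_{i=1}^n\ell_r(x_i^\top w,y_i),\qquad 1\le r\le R .$$

Our starting point is the idea of Li, Li and Yao (2018), who treated several sample covariance matrices built from the vectors $Q_rx_i$. All their statistics depend on one array, so one filtration turns them into a vector martingale. Its cross covariances solve a scalar equation involving two models at a time. We use this scheme for the $L_r$. The matrices are now the Hessians of the fits, which are sample covariance matrices with weights depending on the whole sample.

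We also use the leave-one-out analysis and fixed-point equations of El Karoui et al. (2013) and El Karoui (2018). Replacing observations one by one with Gaussian surrogates follows the interpolation method for spin glasses; see Barbier and Macris (2019). Equations for the overlap of two fits appear in Loureiro et al. (2022), and Chen et al. (2017) express a free-energy variance through an overlap. The additional point here is that, with the right surrogate, the first-order errors cancel at each step. This determines the centering to within $n^{o(1)}$.

Section 2 states the joint CLT, and Section 3 applies it to the two tests. Section 4 contains the proofs and Section 5 discusses their scope. Auxiliary results are in the appendices.

## 2. Joint CLT for the minima $\{L_r\}_{1\le r\le R}$

### 2.1 Preliminaries on the first-order limits

Throughout, $R$ is fixed, $n\to\infty$, and $K$ denotes a large constant.

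**Assumption (a).** $m\le Kn$ and $c_r:=p_r/n\le1-1/K$.

**Assumption (b).** The coordinates satisfy $\mathrm E e^{tx_{1l}}\le e^{Kt^2}$ for all real $t$. We write $\omega_l=\mathrm E x_{1l}^3$.

**Assumption (c).** The response takes values in a fixed finite set, and $\mathrm P(y_1=y\mid x_1)=\pi(y\mid\beta^\top x_1)$. The functions $\pi(y\mid\cdot)$ are fixed and have bounded derivatives of every order. Either $\beta=0$, or $\beta$ is a unit vector lying in every $\mathcal S_r$ with $\|\beta\|_\infty\le n^{-1/2+o(1)}$.

**Assumption (d).** Each $\ell=\ell_r(\cdot,y)$ is a fixed lower semicontinuous convex function. On the interior $I\ni0$ of its domain it is smooth, $\ell''>0$, and for each $k\ge2$
$$1/\ell''(u)+|\ell^{(k)}(u)|\le(2+|\ell'(u)|)^{K_k}e^{K_k|u|}.$$
At finite endpoints of $I$, $|\ell'|\to\infty$. If $\beta\ne0$, then $I=\mathbb R$ and $\ell'$ is bounded.

We drop the index $r$ when one model is considered. The Moreau envelope of the loss is
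$$e(u,\tau,y)=\min_{\hat u}\{\ell(\hat u,y)+(\hat u-u)^2/(2\tau)\},\qquad e(u,0,y)=\ell(u,y).\tag{2.1}$$
Put $V=\partial_ue$ and $\dot V=\partial_u^2e$. The minimizer is $\hat u=u-\tau V$, and
$$V=\ell'(\hat u),\qquad \dot V=\frac{\ell''(\hat u)}{1+\tau\ell''(\hat u)},\qquad\partial_\tau e=-\frac{V^2}2 .$$

Let $Z\sim N(0,|\beta|^2)$, let $Y$ have conditional law $\pi(\cdot\mid Z)$, and let $G\sim N(0,1)$ be independent of both. Unless arguments are shown, $e,V,\dot V$ are evaluated at $(\theta Z+\sqrt sG,\tau,Y)$. The parameters solve
$$\mathrm E[ZV]=0,\quad a=\mathrm E\dot V,\quad A=\mathrm EV^2,\quad\tau=c/a,\quad s=cA/a^2,\tag{2.2}$$
with $\theta=0$ when $\beta=0$. Define
$$\lambda=A/a,\qquad\mathcal E=\mathrm Ee-c\lambda/2 .$$

**Assumption (e).** For each $r$, the system (2.2) with $c=c_r$ has a solution with $|\theta|\le K$ and $1/K\le a,A\le K$.

The two cases of main interest both satisfy (d).

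- *Logistic regression.* Here $y=\pm1$, $\pi(y\mid z)=(1+e^{-\gamma yz})^{-1}$ and $\ell(u,y)=\log(1+e^{-yu})$. The signal strength $\gamma\ge0$ is fixed, and $\beta=0$ exactly when $\gamma=0$. Put $c^*=\min_t\mathrm E(G+tYZ)_-^2$. This is the threshold for existence of the estimator, and it decreases in $\gamma$ (Candès and Sur, 2020).
- *Empirical likelihood.* Here $y\equiv1$, $\beta=0$ and $\ell(u)=-\log(1+u)$. Put $c^*=1/2$.

**Lemma 2.1.** *In both cases, (2.2) has a solution with $a,A>0$ for $0\le c<c^*$. It is smooth in $c$, and jointly in $(c,\gamma)$ for $\gamma>0$. Moreover, $d\mathcal E/dc=-\lambda/2$.*

Thus (e) holds when $c_r\le c^*-1/K$. For logistic regression, existence is due to Bellec and Koriyama (2025). Appendix B gives a proof of the whole lemma.

### 2.2 Main results

For two models $r,r'$, put $c_{rr'}=n^{-1}\operatorname{tr}P_rP_{r'}$. For $q^2\le s_rs_{r'}$, let
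$$C_{rr'}(q)=\operatorname{Cov}\big(e_r(\theta_rZ+G_r,\tau_r,Y),\ e_{r'}(\theta_{r'}Z+G'_{r'},\tau_{r'},Y)\big).$$
Here $(G_r,G'_{r'})$ is a centered Gaussian pair, independent of $(Z,Y)$, with variances $s_r,s_{r'}$ and covariance $q$. The covariance function of the CLT is
$$\Gamma_{rr'}=\max_{q^2\le s_rs_{r'}}\Big\{C_{rr'}(q)-\frac{a_ra_{r'}}{2c_{rr'}}\,q^2\Big\},\tag{2.3}$$
read as $C_{rr'}(0)$ if $c_{rr'}=0$. With $\zeta_r=\sum_l\omega_l(P_r)_{ll}\beta_l$, the mean function is
$$M_r=\frac n6\Big(\sum_l\omega_l\beta_l^3\Big)\mathrm E[(Z^3-3Z)e_r]+\frac{\zeta_r}{2a_r}\mathrm E[Z(\lambda_r\dot V_r-V_r^2)].\tag{2.4}$$

**Theorem 2.1.** *Under Assumptions (a)–(e), let $\xi=(L_r-n\mathcal E_r-M_r)_{r\le R}$. Then $\xi=O_P(\sqrt n)$, and if $\Gamma\to\Gamma_\infty$,*
$$n^{-1/2}\xi\xrightarrow{d}N(0,\Gamma_\infty).$$
*Furthermore, let $u=u_n\in\mathbb R^R$ be bounded, with $u^\top\Gamma u\ge n^{-1/2+\varepsilon}$ for some $\varepsilon>0$. Then, whether or not $\Gamma$ converges,*
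$$(n\,u^\top\Gamma u)^{-1/2}\,u^\top\xi\xrightarrow{d}N(0,1).$$

**Remark 1.** All constants are computed at the actual ratios $p_r/n$. The projections need not commute, and fourth moments of the covariates do not appear. On the diagonal, the maximum in (2.3) is at $q=s_r$, so
$$\Gamma_{rr}=\operatorname{Var}(e_r)-c_r\lambda_r^2/2 .$$

As an illustration, take $\beta=0$, symmetric signs $y_i$, and $\ell_r=(u-y)^2/2$. Then $a=A=1-c$ and $s=\tau=c/(1-c)$, which give
$$\mathcal E_r=\frac{1-c_r}2,\qquad\Gamma_{rr'}=\frac{(1-c_r)(1-c_{r'})\,c_{rr'}}{2(1-c_{rr'})}.$$
For $r=r'$ and Gaussian covariates, this agrees with the exact beta law of $2L_r/n$.

## 3. Application to high-dimensional likelihood ratio tests

Consider either case of Lemma 2.1, and nested spaces $\mathcal S_0\subset\mathcal S_1$ with $k=p_1-p_0\ge1$. The likelihood ratio statistic is
$$\Lambda=2(L_0-L_1).$$
In logistic regression, the condition $\beta\in\mathcal S_0$ in (c) is the null hypothesis. For empirical likelihood take $\mathcal S_0=\{0\}$. By Owen's dual formula, $\Lambda$ is then minus twice the log empirical likelihood ratio at the true mean $\mu$ of the observations $\mu+Q_1x_i$. Define
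$$\mu_n=n\int_{c_0}^{c_1}\lambda(c)\,dc,\qquad\sigma_n^2=4n(\Gamma_{00}-2\Gamma_{01}+\Gamma_{11}).$$

**Theorem 3.1.** *Assume (a)–(c) and $c_1\le c^*-1/K$. Fix $\varepsilon>0$.*

1. *If $k\ge n^{1/2+\varepsilon}$, then $(\Lambda-\mu_n)/\sigma_n\xrightarrow{d}N(0,1)$.*
2. *Suppose that $k\le n^{1-\varepsilon}$ and that the orthogonal complement of $\mathcal S_0$ in $\mathcal S_1$ is spanned by coordinate vectors. Then*
$$\sup_z\Big|\mathrm P\Big(k+\frac{\Lambda-\mu_n}{\lambda(c_1)}\le z\Big)-\mathrm P(\chi_k^2\le z)\Big|\to0 .$$

For $\varepsilon<1/4$ the two ranges overlap, so they cover every $k$.

For centered Gaussian covariates, neither the coordinate condition nor the bound on $\|\beta\|_\infty$ is a restriction. After whitening, embed the coefficient space isometrically in $\mathbb R^n\times\mathbb R^k$. Send the null subspace into $\mathbb R^n$, its complement onto $\mathbb R^k$, and the signal direction to $n^{-1/2}(1,\dots,1)\in\mathbb R^n$. The theorem therefore covers every nonsingular covariance matrix, every signal direction and every homogeneous linear hypothesis.

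The next statement shows how far the existing calibrations extend. Let $\Phi$ be the standard normal distribution function and $z_\alpha$ its upper $\alpha$ quantile.

**Corollary 3.1.** *Assume (a)–(c), the coordinate condition, $c_1\to c<c^*$, and $k^{3/2}/n\to\delta$.*

1. *In logistic regression with $\delta<\infty$, comparing $\Lambda/\lambda(c_1)$ with $\chi^2_k$ at nominal level $\alpha$ gives limiting size*
$$1-\Phi\Big(z_\alpha+\frac{\delta\lambda'(c)}{2\sqrt2\,\lambda(c)}\Big).$$
2. *For empirical likelihood, with $k=p_1$ and $\delta\in[0,\infty]$, comparing $\Lambda$ with $\chi^2_k$ gives limiting size $1-\Phi(z_\alpha-\delta/(2\sqrt2))$.*

For empirical likelihood and for the global null $\gamma=0$, the constants involve no unknown parameter. An unknown $\gamma>0$ can be estimated from the null fit, and the joint CLT accounts for the estimation error.

**Corollary 3.2.** *In logistic regression with $\gamma>0$, the equation $n\mathcal E(c_0,\hat\gamma)=L_0$ has a unique solution with probability tending to one. Put $\rho=\partial_\gamma\mathcal E(c_1,\gamma)/\partial_\gamma\mathcal E(c_0,\gamma)$, and replace $\sigma_n^2$ by $4n(\rho^2\Gamma_{00}-2\rho\Gamma_{01}+\Gamma_{11})$. Then Theorem 3.1 holds with all constants evaluated at $\hat\gamma$.*

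## 4. Proofs of the main theorems

Write $W\prec\eta$, or $W=O_\prec(\eta)$, if $\|W\|_{L^q}\le n^{o(1)}\eta$ for every fixed $q$, uniformly in the indices involved. Vectors carry the Euclidean norm and matrices the operator norm. The relation is preserved by products, conditional expectations, and maxima over polynomially many indices. We write $\approx$ for equality up to $O_\prec(n^{-1/2})$.

If an observation $x$ is independent of $g$ and $B$, sub-Gaussianity and the Hanson–Wright inequality give
$$g\prec\eta\ \Rightarrow\ g^\top x\prec\eta,\qquad B\prec\eta\ \Rightarrow\ x^\top Bx-\operatorname{tr}B\prec\sqrt n\,\eta .\tag{4.1}$$
A smooth function is *tame* if it and each of its derivatives are bounded by $n^{o(1)}$ times a polynomial.

### 4.1 Proof of Theorem 2.1

#### 4.1.1 Sketch of the proof

We first make the losses strongly convex. We then reveal the observations one at a time, replacing those not yet seen by a quadratic function with a Gaussian linear term. This gives the following representation, in which $\mathrm E_j$ conditions on the first $j$ observations.

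**Lemma 4.1.** *There are variables $\widetilde L_r=L_r+o_P(1)$ and martingale differences $d_{jr}\prec1$ such that*
$$\widetilde L_r=n\mathcal E_r+M_r+\sum_{j=1}^nd_{jr}+O_\prec(1),\qquad\sum_{j=1}^n\mathrm E_{j-1}[d_{jr}d_{jr'}]=n\Gamma_{rr'}+O_\prec(\sqrt n).$$

If $nu^\top\Gamma u\ge n^{1/2+\varepsilon}$, the normalized conditional variance tends to one, and the fourth-moment Lyapunov ratio is at most $n^{-2\varepsilon+o(1)}$. The martingale CLT (Hall and Heyde, 1980, Corollary 3.1) gives the last assertion of the theorem. Since $\Gamma$ is bounded (Appendix B), the other two follow from Chebyshev's inequality and the Cramér–Wold device.

#### 4.1.2 Truncation and intermediate fits

Let $T=(\log n)^{3/4}$. Take a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi(u)=\chi_0(u/T)\chi_0(e^{-T}\ell'(u))$ on $I$, and $\chi=0$ elsewhere. Let $\tilde\ell$ have the value and slope of $\ell$ at $0$, with $\tilde\ell''=\chi\ell''+1-\chi$.

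Then $\tilde\ell=\ell$ on the interval $I_T=\{u:|u|\le T,\ |\ell'(u)|\le e^T\}$. By (d),
$$\tilde\ell''\ge n^{-o(1)},\qquad|\tilde\ell^{(k)}|\le n^{o(1)}\quad(k\ge2).$$
The envelope of $\tilde\ell$ is therefore tame on $\mathbb R\times[0,\infty)$.

Suppose that
$$|u|\le(\theta^2+s+n^{-1/3})^{1/2}(\log n)^{2/3}.\tag{4.2}$$
We claim that the minimizer in (2.1) satisfies $|\hat u|\le T/2$ and $|\ell'(\hat u)|\le e^T/2$. Indeed,
$$|\hat u|+\tau|\ell'(\hat u)-\ell'(0)|=|u-\tau\ell'(0)|.$$
This proves the claim if $\ell'$ is bounded or $\tau\ge(\log n)^{-2}$. Otherwise $\theta=0$ and $s=O((\log n)^{-2})$, so $\hat u\to0$.

The variable $\theta Z+\sqrt sG$ violates (4.2) with probability smaller than any power of $1/n$. Also $\dot V\le1/\tau\le Kn$ when $p\ge1$, while the argument is $0$ when $p=0$. Replacing $\ell$ by $\tilde\ell$ thus changes the expectations of Section 2 by less than any power of $1/n$. We omit these errors and write $\ell$ for $\tilde\ell$ until the truncation is removed.

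For $0\le j\le n$ and $\kappa\ge0$ with $j+\kappa=n+O(1)$, define on $\mathcal S$
$$\mathcal L_{j,\kappa}(w)=\sum_{i\le j}\ell(x_i^\top w,y_i)+\frac{\kappa a+n^{-1}}2|w-\theta\beta|^2-\sqrt{\kappa A}\,h^\top w .$$
Here $h\sim N(0,I_m)$ is independent of the data. Set $\widetilde L=\min\mathcal L_{n,0}$.

Let $w$ denote the minimizer, and put $D_i=\ell''(x_i^\top w,y_i)$. The Hessian at $w$ is
$$H=P\Big(\sum_{i\le j}D_ix_ix_i^\top\Big)P+(\kappa a+n^{-1})P .$$
Let $\Omega$ be its inverse on $\mathcal S$, extended by zero.

The modulus $\nu$ of strong convexity of $\mathcal L_{j,\kappa}$ is always at least $1/n$. Either $\kappa\ge n/(3K)$, or Lemma A.1 applies. The data matrix $X$, with rows $x_i^\top$, satisfies $X\prec\sqrt n$, so $\nabla\mathcal L_{j,\kappa}(0)\prec n$. Hence
$$\nu^{-1}\prec n^{-1},\qquad\Omega\prec n^{-1},\qquad w\prec1 .\tag{4.3}$$
Consequently, a point where the gradient is $O_\prec(1)$ approximates both the minimizer and the minimum to within $O_\prec(1/n)$.

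**Lemma 4.2.** *Let $(x,y)=(x_{j+1},y_{j+1})$, and let $v,\dot v$ be the values of $V,\dot V$ at $(x^\top w,x^\top\Omega x,y)$. Let $w^+,\Omega^+$ belong to $\mathcal L_{j+1,\kappa}$. Then*
$$w^+=w-v\Omega x+O_\prec(n^{-1}),\tag{4.4}$$
$$\Omega^+=\Omega-\dot v\,\Omega xx^\top\Omega+O_\prec(n^{-3/2}),\qquad\operatorname{tr}\Omega^+-\operatorname{tr}\Omega\prec n^{-1},\tag{4.5}$$
$$\min\mathcal L_{j+1,\kappa}-\min\mathcal L_{j,\kappa}=e(x^\top w,x^\top\Omega x,y)+O_\prec(n^{-1}),\tag{4.6}$$
$$\mathrm E_h[\min\mathcal L_{j,\kappa+1}-\min\mathcal L_{j,\kappa}]=\tfrac12\mathrm E_h[a|w-\theta\beta|^2-A\operatorname{tr}\Omega]+O_\prec(n^{-1}).\tag{4.7}$$

*Proof.* At $w-v\Omega x$, the new loss has derivative exactly $v\prec1$. The old fitted values move by $\delta_i=-vx_i^\top\Omega x\prec n^{-1/2}$. The linear terms in the gradient cancel, and the remainder has norm at most $n^{o(1)}\|X\|(\sum_i\delta_i^4)^{1/2}\prec1$. This proves (4.4). For $g\prec1$ independent of $(x,y)$, it follows that
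$$g^\top(w^+-w)\prec n^{-1},\qquad|w^+-w|+\max_{i\le j}|x_i^\top(w^+-w)|\prec n^{-1/2}.\tag{4.8}$$

Each old weight changes by $O_\prec(n^{-1/2})$. The new weight is equally close to its value at $w-v\Omega x$. These errors perturb the Hessian by $O_\prec(\sqrt n)$, and the Sherman–Morrison formula gives the first part of (4.5).

For the trace, the rank-one term and the second-order effect of the weight changes each contribute $O_\prec(1/n)$. The first-order effect is $-g^\top(w^+-w)+O_\prec(1/n)$, where
$$g=\sum_i\ell_i'''\,|\Omega x_i|^2x_i\prec1,\qquad\ell'''_i=\ell'''(x_i^\top w,y_i).$$
Now (4.8) completes the proof of (4.5).

Let a superscript $(i)$ denote deletion of observation $i$, and let $v_i,\dot v_i$ be the corresponding values of $v,\dot v$. Applying (4.5) to that observation gives
$$\Omega x_i=(1-\dot v_i\,x_i^\top\Omega^{(i)}x_i)\,\Omega^{(i)}x_i+O_\prec(n^{-1}).\tag{4.9}$$
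Thus $\varpi_i=\Omega x_i$ satisfies $\|\varpi_i\|_\infty\prec1/n$. The matrix with columns $\varpi_i$ is $O_\prec(n^{-1/2})$.

Taylor expansion of the value at $w-v\Omega x$ gives (4.6) with the extra term $-v^3\mathcal T(x)/6$, where $\mathcal T(x)=\sum_i\ell_i'''(\varpi_i^\top x)^3$. Its coefficient tensor satisfies $\mathcal T_{lll}\prec n^{-2}$ and
$$\|\mathcal T\|_{\rm HS}^2=\sum_{i,i'}\ell_i'''\ell_{i'}'''(\varpi_i^\top\varpi_{i'})^3\prec n^{-2},\qquad\Big(\sum_k\mathcal T_{kkl}\Big)_l=\sum_i\ell_i'''|\varpi_i|^2\varpi_i\prec n^{-1}.$$
Decompose
$$\mathcal T(x)=\sum_{k,l,o\ \rm distinct}\mathcal T_{klo}x_kx_lx_o+3\sum_{k\ne l}\mathcal T_{kkl}(x_k^2-1)x_l+3\sum_{k\ne l}\mathcal T_{kkl}x_l+\sum_l\mathcal T_{lll}x_l^3,$$
where the subscripts now denote coordinates of $x$. Iterating Burkholder's inequality bounds the conditional $L^q$ norms of the first two sums by $K_q\|\mathcal T\|_{\rm HS}$. The third is covered by (4.1), and the last is bounded termwise. Hence $\mathcal T(x)\prec1/n$, which proves (4.6).

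Finally, $\mathcal L_{j,\kappa+1}$ has the law of $\mathcal L_{j,\kappa}+\frac a2|w-\theta\beta|^2-\sqrt A\,\tilde h^\top w$, with $\tilde h$ an independent copy of $h$. Its gradient at $w+\sqrt A\,\Omega\tilde h$ is $O_\prec(1)$. Its value there is
$$\min\mathcal L_{j,\kappa}+\tfrac a2|w-\theta\beta|^2-\sqrt A\,\tilde h^\top w-\tfrac A2\tilde h^\top\Omega\tilde h+\tfrac16A^{3/2}\mathcal T(\tilde h)+O_\prec(n^{-1}).$$
Averaging proves (4.7). ∎

#### 4.1.3 Deterministic equivalents for one and two fits

Put $t=j/n$, $\hat\theta=\beta^\top w$, $b=w-\hat\theta\beta$ and $U=\theta Z+\sqrt sG-\tau V$. By Appendix B, the equation
$$q=\frac{t\,c_{rr'}}{a_ra_{r'}}\,C'_{rr'}(q)\tag{4.10}$$
has a unique solution $q_{rr'}(t)$.

**Lemma 4.3.**

1. *We have $\hat\theta\approx\theta$, $|b|^2\approx s$, $\operatorname{tr}\Omega\approx\tau$ and $\|b\|_\infty\approx0$. For tame $\psi$, $n^{-1}\sum_{i\le j}\psi(x_i^\top w,y_i)\approx t\,\mathrm E\psi(U,Y)$.*
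2. *If models $r,r'$ are fitted to the same observations with independent copies of $h$, then $b_r^\top b_{r'}\approx q_{rr'}(t)$. The case $r=r'$ is included.*
3. *Up to errors $O_\prec(1/n)$,*
$$\sum_l\omega_l\Omega_{ll}\beta_l=\frac\zeta{na},\qquad\sum_l\omega_l\beta_lb_l^2=\frac{\lambda\zeta}{na},\qquad\sum_l\omega_l\Omega_{ll}b_l=\sum_l\omega_l\beta_l^2b_l=\sum_l\omega_lb_l^3=0 .$$

*Proof.* **Step 1: concentration.** Let $\Theta$ be any of the following: $\operatorname{tr}\Omega$; $u^\top w$ for a nonrandom unit vector $u$; $|b|^2$; $b_r^\top b_{r'}$; or the average of $\psi$ in part 1.

By (4.5), (4.8) and a second-order expansion, deleting one observation changes $\Theta$ by $O_\prec(1/n)$. Its gradient in $w$ is $O_\prec(1)$; for the trace, this gradient is the vector $-g$ above. Also $\partial w/\partial h=\sqrt{\kappa A}\,\Omega\prec n^{-1/2}$. Burkholder's inequality and the Gaussian Poincaré inequality in $L^q$ give $\Theta\approx\mathrm E\Theta$.

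Write $\bar\theta,\bar s,\bar\tau,\bar b$ for the expectations of $\hat\theta,|b|^2,\operatorname{tr}\Omega,b$. Bars on $U,V,\dot V$ mean evaluation at $(\bar\theta,\bar s,\bar\tau)$.

**Step 2: $\bar b$ is small.** Suppose $\bar b\ne0$, and let $u=\bar b/|\bar b|$. Stationarity of $w$ gives
$$j\,\mathrm E[\ell'(x_1^\top w,y_1)\,x_1^\top u]+(\kappa a+n^{-1})|\bar b|=0 .$$
Put $\tilde b=b^{(1)}-\bar b$. By (4.4) and Step 1,
$$\ell'(x_1^\top w,y_1)\approx V(\bar\theta\beta^\top x_1+x_1^\top\tilde b+x_1^\top\bar b,\ \bar\tau,\ y_1).$$
Without the term $x_1^\top\bar b$, the expectation of this expression times $x_1^\top u$ is $\approx0$. This follows from (A.1), since $u^\top\beta=0$, $u^\top\tilde b\approx0$ and $\|\tilde b\|_\infty\approx0$.

Restoring that term increases the expectation by at least $n^{-o(1)}|\bar b|$, because $\dot V\ge n^{-o(1)}$. Hence $\bar b\approx0$. It follows that $u^\top b\approx0$ for every nonrandom unit vector $u$, and so $\|b\|_\infty\approx0$.

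Now (A.2) applies to $(\beta^\top x_i,x_i^\top b^{(i)})$. With (4.4) and Step 1, it gives
$$n^{-1}\sum_{i\le j}\psi(x_i^\top w,y_i)\approx t\,\mathrm E\psi(\bar U,Y).\tag{4.11}$$

**Step 3: two identities.** Define
$$\bar a=t\,\mathrm E\dot{\bar V}+(1-t)a,\qquad\bar A=t\,\mathrm E\bar V^2+(1-t)A,\qquad\bar\epsilon=t\,\mathrm E[Z\bar V]+(1-t)a(\bar\theta-\theta).$$
Note that $\bar a\ge n^{-o(1)}$. Call a matrix $B\prec1$ *stable* if, for every $i$, $B\approx B^{(i)}$ for some $B^{(i)}$ independent of observation $i$. We have
$$\operatorname{tr}BP=\operatorname{tr}B\Omega H=\sum_{i\le j}D_ix_i^\top PB\Omega x_i+(\kappa a+n^{-1})\operatorname{tr}B\Omega .$$
For stable $B$, (4.9) and (4.1) show that the $i$th summand is $\approx D_i(1+\bar\tau D_i)^{-1}\operatorname{tr}B\Omega$. By (4.11),
$$\bar a\operatorname{tr}B\Omega\approx n^{-1}\operatorname{tr}BP .\tag{4.12}$$

Next, let $w^\circ$ be either $w$ itself or a second fit as in part 2. Let $\varphi$ be one of
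$$\beta,\qquad b^\circ,\qquad\sqrt n(\omega_l\beta_lb_l)_l,\qquad\sqrt n(\omega_lb_l^2)_l,$$
with $w^\circ=w$ in the last two cases. Then $\varphi\prec1$. Its Jacobian $B$ with respect to $w^\circ$ is stable, because $\|w-w^{(i)}\|_\infty\prec1/n$. Expansion using (4.4) and (4.1) gives
$$x_i^\top P\varphi\approx x_i^\top P\varphi^{(i)}-v_i^\circ\operatorname{tr}PB\Omega^\circ .$$
Insert this in the stationarity equation
$$\sum_{i\le j}\ell'(x_i^\top w,y_i)\,x_i^\top P\varphi+(\kappa a+n^{-1})(w-\theta\beta)^\top\varphi=\sqrt{\kappa A}\,h^\top P\varphi$$
and take expectations. By (A.1) and (A.2),
$$\mathrm E[v_ix_i^\top P\varphi^{(i)}]\approx\mathrm E[\varphi^\top\beta]\,\mathrm E[Z\bar V]+\mathrm E[\varphi^\top b]\,\mathrm E\dot{\bar V}.$$
By Gaussian integration by parts, the right side of the stationarity equation has mean $\kappa A\,\mathrm E\operatorname{tr}PB\Omega$ if $w^\circ=w$, and mean zero otherwise. Therefore
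$$\bar a\,\mathrm E[\varphi^\top b]+\bar\epsilon\,\mathrm E[\varphi^\top\beta]\approx\Xi\,\mathrm E\operatorname{tr}PB\Omega^\circ .\tag{4.13}$$
Here $\Xi=\bar A$ if $w^\circ=w$. Otherwise $\Xi=t\,\mathrm E[\bar V\bar V^\circ]$, where the two Gaussian parts have covariance $\bar q=\mathrm E[b^\top b^\circ]$.

Taking $B=I$ in (4.12), and $\varphi=\beta$ and $\varphi=b$ in (4.13), yields
$$\bar\epsilon\approx0,\qquad\bar\tau\approx c/\bar a,\qquad\bar s\approx c\bar A/\bar a^2 .\tag{4.14}$$

**Step 4: stability of (4.14).** Let $\Delta$ denote a barred quantity minus its unbarred version. Passing to subsequences, we may assume either $c\le n^{-\varepsilon}$ for some $\varepsilon>0$, or $c=n^{-o(1)}$.

In the first case, put $d=|\Delta s|+|\Delta\tau|$. The function $\bar\epsilon$ has slope at least $n^{-o(1)}$ in $\bar\theta$ when $\beta\ne0$. All the Gaussian expectations are $n^{o(1)}$-Lipschitz in the parameters. Thus $|\Delta\theta|$, and then $|\Delta a|+|\Delta A|$, are at most $n^{o(1)}(d+n^{-1/2})$. By (4.14), $d\le n^{o(1)}(cd+n^{-1/2})$. Hence $d\approx0$ and $\Delta\theta\approx0$.

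In the second case, put $\varrho=\sqrt s$, $N=\sqrt A$ and $d=|\Delta\theta|+|\Delta\varrho|+|\Delta\tau|$. Taking square roots in (4.14) gives
$$\bar\varrho\,\bar a=\sqrt c\,\bar N+O_\prec(\eta),\qquad\sqrt c\,\bar\varrho=\bar\tau\bar N+O_\prec(\eta).$$
This holds with $\eta=n^{-1/4}$, and with $\eta=n^{-1/2}$ if $\bar A\ge A/2$. Since $\mathrm E[GV]=\varrho\,\mathrm E\dot V$,
$$t\,\mathrm E[Z\Delta V]=-(1-t)a\Delta\theta+O_\prec(\eta),\qquad t\,\mathrm E[G\Delta V]=\sqrt c\,\Delta N-(1-t)a\Delta\varrho+O_\prec(\eta).$$
For any quantity $f$,
$$\Delta(\tau f)\,\Delta f=\tfrac12(\tau+\bar\tau)(\Delta f)^2+\tfrac12\Delta\tau\,\Delta(f^2).$$
Apply this to $V$ and $N$, and use $t\,\mathrm E\Delta(V^2)=\Delta(N^2)$. We obtain
$$t\,\mathrm E[\Delta U\Delta V]+(1-t)a\{(\Delta\theta)^2+(\Delta\varrho)^2\}=\tfrac12(\tau+\bar\tau)\{(\Delta N)^2-t\,\mathrm E(\Delta V)^2\}+O_\prec(\eta d).\tag{4.15}$$
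The last brace is nonpositive by the triangle inequality. Since $V=\ell'(U)$, the left side is at least $n^{-o(1)}\mathcal D^2$, where
$$\mathcal D^2=t\,\mathrm E(\Delta U)^2+t\,\mathrm E(\Delta V)^2+(1-t)\{(\Delta\theta)^2+(\Delta\varrho)^2\}.$$

We also have $d\prec\mathcal D+\eta$. For $t\le1/2$, this follows from $N\Delta\tau=\sqrt c\,\Delta\varrho-\bar\tau\Delta N+O_\prec(\eta)$. For $t>1/2$, use
$$Z\Delta\theta+G\Delta\varrho-V\Delta\tau=\Delta U+\bar\tau\Delta V .$$
Here $Z$ is orthogonal to $G$ and $V$, and the cosine between $G$ and $V$ in $L^2$ is $\sqrt c$, which stays away from one.

It follows that $d\prec\eta$. A first application, with $\eta=n^{-1/4}$, shows $\bar A\ge A/2$. A second gives $d\approx0$. This proves part 1.

**Step 5: the overlap.** Take $\varphi=b^\circ$ in (4.13). By (4.12), $\operatorname{tr}P_r\Omega_{r'}\approx c_{rr'}/a_{r'}$. Raise each of the two variances to the larger of its barred and unbarred values, a change of $O_\prec(n^{-1/2})$. Then $\bar q$ and $q_{rr'}(t)$ are both admissible covariances, and both solve (4.10) up to $O_\prec(n^{-1/2})$.

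For the truncated loss, $\tau\dot V\le1-n^{-o(1)}$. By (B.1), the right side of (4.10) has Lipschitz constant at most $1-n^{-o(1)}$. This proves part 2.

**Step 6: the third-order sums.** Apply (4.12) with $B=\sqrt n\operatorname{diag}(\omega_l\beta_l)$ and with $B=\sqrt n\operatorname{diag}(\omega_lb_l)$. Together with $u^\top b\prec|u|n^{-1/2}$ for nonrandom $u$, this evaluates the two sums containing $\Omega_{ll}$. The same bound on $u^\top b$ handles $\sum_l\omega_l\beta_l^2b_l$.

The last two choices of $\varphi$ in (4.13) give, up to $O_\prec(1/n)$,
$$\mathrm E\sum_l\omega_l\beta_lb_l^2=\lambda\,\mathrm E\sum_l\omega_l\Omega_{ll}\beta_l,\qquad\mathrm E\sum_l\omega_lb_l^3=2\lambda\,\mathrm E\sum_l\omega_l\Omega_{ll}b_l .$$
After multiplication by $\sqrt n$, the sums on the left have gradient and Hessian $O_\prec(1)$ in $w$. Step 1 therefore applies to them and removes the expectations. ∎

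#### 4.1.4 Proof of Lemma 4.1

Set $W_j=\mathrm E_h\min\mathcal L_{j,n-j}$. Then $W_n=\widetilde L$ and $W_0=-p\lambda/2+O(1/n)$. Let $w,\Omega$ belong to $\mathcal L_{j,n-j-1}$, and let $(x,y)=(x_{j+1},y_{j+1})$. Subtracting (4.7) from (4.6) gives
$$W_{j+1}-W_j=\mathrm E_h\Big[e(x^\top w,x^\top\Omega x,y)-\frac a2|b|^2+\frac A2\operatorname{tr}\Omega\Big]+O_\prec(n^{-1}).\tag{4.16}$$
Define $d_{j+1}=(1-\mathrm E_j)\,\mathrm E_h\,e(x^\top w,x^\top\Omega x,y)$. Clearly $d_{j+1}\prec1$.

To compute the conditional mean, expand $e$ to first order in its second argument around $\operatorname{tr}\Omega$. By (4.1), the remainder is $O_\prec(1/n)$. Sum over $y$, and apply (A.2) and (A.3) to $(\beta^\top x,b^\top x)$. Lemma 4.3(3) evaluates the third-order sums. With $F(\theta,s,\tau)=\mathrm Ee$, Gaussian integration by parts in $Z$ gives
$$\mathrm E_{x,y}\,e(x^\top w,x^\top\Omega x,y)=F(\hat\theta,|b|^2,\operatorname{tr}\Omega)+M/n+O_\prec(n^{-1}).$$

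By (2.2), the gradient of $F$ at $(\theta,s,\tau)$ is $(0,a/2,-A/2)$, and $as=A\tau$. The linear terms of $F$ therefore cancel the last two terms in the bracket of (4.16). The quadratic remainder is $O_\prec(1/n)$ by Lemma 4.3(1). Hence
$$W_{j+1}-W_j=\mathrm Ee+M/n+d_{j+1}+O_\prec(n^{-1}).$$
Summing over $j$ proves the representation of $\widetilde L$.

For two models, write the product of the two averages over $h$ using independent copies of $h$. Then (A.2) and Lemma 4.3 give
$$\mathrm E_j[d_{j+1,r}\,d_{j+1,r'}]\approx C_{rr'}(q_{rr'}(j/n)).$$
By (B.2), whose integrand is bounded and monotone, the sum over $j$ is $n\Gamma_{rr'}+O_\prec(\sqrt n)$.

It remains to remove the truncation. Take $j=n$ and $\kappa=0$. By (4.4), $x_i^\top w$ is within $O_\prec(n^{-1/2})$ of the minimizer in (2.1) at $(x_i^\top w^{(i)},\tau,y_i)$. Since $|w^{(i)}|^2\approx\theta^2+s$, sub-Gaussianity shows that all these arguments satisfy (4.2) with probability tending to one.

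On the event of Lemma A.1, deleting the term $|w-\theta\beta|^2/(2n)$ moves the minimizer by $O_\prec(n^{-2})$ and the minimum by $O_\prec(n^{-1})$. With probability tending to one, all fitted values then lie in the interior of $I_T$. This minimizer is thus a local minimizer of the original conv objective, hence a global one. Therefore $L=\widetilde L+o_P(1)$. ∎

### 4.2 Proof of Theorem 3.1

*Part 1.* In both cases $M_r=0$. For empirical likelihood, $\beta=0$. For logistic regression, changing the signs of $(Z,Y,G)$ preserves their law and leaves $e,V^2,\dot V$ unchanged. Lemma 2.1 gives $2n(\mathcal E_0-\mathcal E_1)=\mu_n$.

It remains to bound the variance from below. Expanding in Hermite polynomials of the Gaussian parts,
$$C_{rr'}(q)=\sum_{j\ge0}C^{(j)}_{rr'}(0)\,q^j/j!,$$
where each $(C^{(j)}_{rr'}(0))_{r,r'}$ is a Gram matrix. The matrix $(c_{rr'})$ equals $c_0\mathbf 1\mathbf 1^\top+(k/n)\Pi$, with $\Pi=\operatorname{diag}(0,1)$.

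Iterate (4.10) from zero. Schur's product theorem shows that $\mathbf q(t)=(q_{rr'}(t))$ is positive semidefinite. With $\circ$ denoting the entrywise product, it then gives
$$\mathbf q(t)\succeq\frac{tk\,C_{11}'(0)}{na_1^2}\,\Pi,\qquad\big(C_{rr'}(q_{rr'}(t))\big)\succeq\mathbf q(t)\circ\big(C'_{rr'}(0)\big).$$
Integrating by (B.2),
$$\Gamma\succeq\frac{k\,C_{11}'(0)^2}{2na_1^2}\,\Pi .\tag{4.17}$$
The sign of $V_1$ is $-Y$, so
$$C_{11}'(0)=\mathrm E\big[\mathrm E(V_1\mid Z,Y)^2\big]\ge(\mathrm E|V_1|)^2 .$$
By continuity, this is bounded away from zero for $0\le c_1\le c^*-1/K$. Theorem 2.1 with $u=(2,-2)$ proves part 1.

*Part 2.* Add the $k$ coordinates one at a time, using the truncated loss. Each intermediate model satisfies (a)–(e) uniformly. Changing the center of the term $|w-\theta\beta|^2/(2n)$ between steps costs $O_\prec(1/n)$.

At a given step, let $\mathbf e_l$ be the new coordinate vector and $\mathbf z=X\mathbf e_l$ the new column. Put
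$$\mathbf v=(\ell'(x_i^\top w,y_i))_i,\qquad D=\operatorname{diag}(D_i),\qquad J=D-DX\Omega X^\top D .$$
These are independent of $\mathbf z$, because $P\mathbf e_l=0$ and $\beta_l=0$. By (4.9), $J_{ii}\approx D_i/(1+\tau D_i)$. Lemma 4.3(1) and (4.1) give
$$|\mathbf v|^2/n\approx A,\qquad\mathbf z^\top J\mathbf z/n\approx a .$$
Also $\|\mathbf v\|_\infty\prec1$.

Let $\mathbf d=\mathbf e_l-\Omega X^\top D\mathbf z$. Then $\|X\mathbf d\|_\infty\prec1$, and the enlarged Hessian maps $\mathbf d$ to a vector orthogonal to the current space. The first two derivatives of the objective along $\mathbf d$ are $\mathbf z^\top\mathbf v$ and $\mathbf z^\top J\mathbf z+1/n$.

At $w-(\mathbf z^\top\mathbf v/(na))\,\mathbf d$, the gradient is therefore $O_\prec(1)$, as in Lemma 4.2. The cubic remainder in the value is $O_\prec(n^{-1/2})$. Thus twice the decrease of the minimum at step $j$ is
$$\lambda^{(j)}\vartheta_j^2+O_\prec(n^{-1/2}),\qquad\vartheta_j=\frac{\mathbf z^\top\mathbf v}{\sqrt{nA}},\qquad\lambda^{(j)}=\lambda\Big(c_0+\frac{j-1}n\Big).$$
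Since $\sum_j\lambda^{(j)}=\mu_n+O(k/n)$ and $k\le n^{1-\varepsilon}$,
$$\Lambda-\mu_n=\sum_{j=1}^k\lambda^{(j)}(\vartheta_j^2-1)+o_P(\sqrt k).$$

Given the responses and earlier columns, $\vartheta_j$ is a sum of independent variables with coefficients $O_\prec(n^{-1/2})$. Its conditional second and fourth moments are $\approx1$ and $\approx3$, and its eighth moment is bounded. Moreover, $\lambda^{(j)}/\lambda(c_1)\to1$ uniformly.

If $k$ is constant, the conditional Lyapunov theorem shows that $(\vartheta_j)$ converges to a standard Gaussian vector. If $k\to\infty$, the martingale CLT gives
$$\frac{\Lambda-\mu_n}{\lambda(c_1)\sqrt{2k}}\xrightarrow{d}N(0,1).$$
Every subsequence has a further subsequence of one of these kinds. Since the limits are continuous, part 2 follows. ∎

### 4.3 Proofs of the corollaries

*Corollary 3.1.* For $\delta<\infty$, Taylor's formula gives
$$\mu_n-k\lambda(c_1)=-\{\lambda'(c)+o(1)\}\frac{k^2}{2n}.$$
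Part 1 now follows from Theorem 3.1(2).

For empirical likelihood, $\ell''=(\ell')^2$, so $V^2-\dot V=\tau V^2\dot V$. Hence
$$\lambda(c)-1=c\,\mathrm E[V^2\dot V]/a^2 .$$
This is positive for $c>0$ and asymptotic to $c$ at zero. Thus $\mu_n-k\sim k^2/(2n)$ when $k=o(n)$, and $\mu_n-k\ge k^2/(Kn)$ in general.

For $k\le n^{0.9}$, use Theorem 3.1(2). For larger $k$, Theorem 2.1 gives $\Lambda-k\ge n^{0.8}/K+O_P(\sqrt n)$, so the size tends to one. ∎

*Corollary 3.2.* The variable $S=YZ$ has density $2\Phi'(z)/(1+e^{-\gamma z})$. The derivative of this density in $\gamma$ is odd in $z$ and positive for $z>0$.

The function $\theta\mapsto\mathrm E[S\,V(\theta S+\sqrt sG,\tau,1)]$ is increasing and negative at zero, so $\theta>0$. By stationarity (Appendix B), $\partial_\gamma\mathcal E$ is obtained by differentiating only the density of $S$. Since $e(\cdot,\tau,1)$ is strictly decreasing, $\partial_\gamma\mathcal E<0$. Theorem 2.1 now gives existence and uniqueness of $\hat\gamma$, with $\hat\gamma-\gamma=O_P(n^{-1/2})$.

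In part 2 of Theorem 3.1, substitution changes $\mu_n$ by $O_P(k/\sqrt n)=o_P(\sqrt k)$. In part 1, Taylor's formula gives
$$\Lambda-\mu_n(\hat\gamma)=2\{n\mathcal E(c_1,\hat\gamma)-L_1\}=2(\rho\xi_0-\xi_1)+O_P(1).$$
By (4.17), the stated variance is at least a constant times $k$, so Theorem 2.1 applies.

Finally, write $q=\sqrt{s_rs_{r'}}\,\upsilon$ with $|\upsilon|\le1$ in (2.3). The maximized function is then uniformly Lipschitz in $\gamma$ near its true value. Substitution thus changes the variance by $O_P(\sqrt n)=o_P(k)$. ∎

## 5. Discussions

Theorem 2.1 extends the joint martingale analysis of dependent sample covariance matrices to statistics defined by convex minimization. For Gaussian logistic regression, it completes the null theory of the likelihood ratio test from one restriction to all of them. It also applies to non-nested models and to different losses fitted to the same data.

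Some cases are not treated. As in Sur and Candès (2019), there is no intercept. For non-Gaussian covariates, the signal must be absent or spread over the coordinates, and tests with at most $n^{1/2+o(1)}$ restrictions need the coordinate condition. The results are asymptotic, and we have not studied their finite-sample accuracy.

## Appendix A. Mathematical tools

**Lemma A.1** (Knowles and Yin, 2017). *Assume (b), $m\le Kn$ and $n/K\le j\le n$. Let $\mathcal S$ be a nonrandom subspace of dimension at most $(1-\varepsilon)j$. There is $\varepsilon'>0$ such that, for every fixed $D$, with probability $1-O(n^{-D})$,*
$$\sum_{i\le j}(x_i^\top w)^2\ge\varepsilon'n|w|^2\qquad\text{for all }w\in\mathcal S .$$

This is a consequence of their edge rigidity theorem for $j^{-1}\sum_iTx_ix_i^\top T^\top$, with $T$ rectangular and $TT^\top=I$. Their dimensions are comparable to $n$. This can be arranged by appending Gaussian coordinates and enlarging $\mathcal S$.

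**Lemma A.2.** *Let $x\in\mathbb R^m$ satisfy (b), with $m\le Kn$. Let $g_1,\dots,g_m$ be vectors of fixed dimension with $g_l\prec n^{-1/2}$. Put $W=\sum_lx_lg_l$, and let $W^*$ be centered Gaussian with the same covariance. For tame $f$, a vector $u\prec1$, and a symmetric matrix $B\prec1/n$,*
$$\mathrm E[u^\top x\,f(W)]=\sum_lu_l\,g_l^\top\mathrm E\nabla f(W)+O_\prec(n^{-1/2}),\tag{A.1}$$
$$\mathrm Ef(W)=\mathrm Ef(W^*)+\frac16\sum_l\omega_l\,\mathrm E(g_l^\top\nabla)^3f(W^*)+O_\prec(n^{-1}),\tag{A.2}$$
$$\mathrm E[(x^\top Bx-\operatorname{tr}B)f(W)]=\sum_l\omega_lB_{ll}\,g_l^\top\mathrm E\nabla f(W^*)+O_\prec(n^{-1}).\tag{A.3}$$

*Proof.* Taylor expansion in one coordinate gives
$$\mathrm E[x_lf]=g_l^\top\mathrm E\nabla f+O_\prec(n^{-1}),\qquad\mathrm E[(x_l^2-1)f]=\omega_lg_l^\top\mathrm E\nabla f+O_\prec(n^{-1}).$$
Since $\sum_l|u_l|\prec\sqrt n$, the first formula proves (A.1).

Replace the coordinates successively by Gaussian ones. The $l$th replacement contributes $\omega_l\mathrm E(g_l^\top\nabla)^3f/6+O_\prec(n^{-2})$, evaluated at the partly replaced sum. The same argument, applied to the third derivatives, replaces that sum by $W^*$ at a further cost $O_\prec(n^{-2})$. This proves (A.2).

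For $k\ne l$, expansion in two coordinates gives
$$\mathrm E[x_kx_lf]=g_k^\top(\mathrm E\nabla^2f)g_l+O_\prec(n^{-3/2}).$$
Summed against $B_{kl}$, the main terms contribute at most $n^{o(1)}\|B\|\sum_l|g_l|^2$. The errors contribute at most $n^{-3/2+o(1)}m^{3/2}\|B\|$. Both are $O_\prec(1/n)$. The diagonal terms and (A.2) now give (A.3). ∎

All these error bounds are polynomial in the normalized sizes of the coefficients and in the parameters of $f$. The lemma therefore applies conditionally when these are random and independent of $x$.

## Appendix B. The limiting equations

### B.1 Derivation of the covariance (2.3)

The tangent of $\ell$ at $0$ bounds $e$ from below. From above, $e\le\ell(0)+\lambda G^2/2$ if $\beta=0$, and $e\le\ell(\theta Z+\sqrt sG)$ otherwise. Hence $|e|\le K(1+Z^2+G^2)$, and $C_{rr'}$ and $\Gamma$ are bounded.

Gaussian integration by parts gives $C'_{rr'}=\mathrm E[V_rV_{r'}]$ and $C''_{rr'}=\mathrm E[\dot V_r\dot V_{r'}]$. Since $c_{rr'}^2\le c_rc_{r'}$ and $0<\tau\dot V<1$ for $\tau>0$,
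$$\frac{c_{rr'}|C'_{rr'}|}{a_ra_{r'}}\le\sqrt{s_rs_{r'}},\qquad\frac{c_{rr'}|C''_{rr'}|}{a_ra_{r'}}\le\Big(\frac{\tau_r\mathrm E\dot V_r^2}{a_r}\cdot\frac{\tau_{r'}\mathrm E\dot V_{r'}^2}{a_{r'}}\Big)^{1/2}<1 .\tag{B.1}$$
The right side of (4.10) is thus a contraction of the admissible interval. Its fixed point is the unique maximizer of
$$tC_{rr'}(q)-\frac{a_ra_{r'}}{2c_{rr'}}q^2 .$$
The maximum is convex in $t$, vanishes at $t=0$, and has derivative $C_{rr'}(q_{rr'}(t))$. Therefore
$$\Gamma_{rr'}=\int_0^1C_{rr'}(q_{rr'}(t))\,dt,\tag{B.2}$$
with a nondecreasing integrand. When $c_{rr'}=0$, this holds with $q_{rr'}\equiv0$.

### B.2 Proof of Lemma 2.1

Regard (2.2) as equations in $(\theta,a,A)$. At $c=0$ they are solved by $a=\mathrm E\ell''$ and $A=\mathrm E(\ell')^2$, with $\theta=\gamma$ in the logistic case. The Jacobian is triangular and invertible. The equations are smooth up to $c=0$. For empirical likelihood, this is because the region $|\sqrt sG|\ge1/4$ contributes exponentially small terms in $1/c$, as do its derivatives. A smooth solution therefore exists for small $c\ge0$.

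For $c>0$, put $\varrho=\sqrt s$ and $N=\|V\|_{L^2}$. The system becomes
$$\mathrm E[ZV]=0,\qquad\mathrm E[GV]=\sqrt c\,N,\qquad\sqrt c\,\varrho=\tau N .$$
Let $\partial$ denote differentiation along a null vector of its Jacobian in $(\theta,\varrho,\tau)$. As in (4.15),
$$\mathrm E[\ell''(U)(\partial U)^2]=\mathrm E[\partial U\,\partial V]=\tau\{(\partial N)^2-\mathrm E(\partial V)^2\}\le0 .$$
Hence $\partial U=\partial V=0$. The variables $Z,G,V$ are linearly independent, with $Z$ omitted when $\beta=0$, so the null vector vanishes. The solution thus continues smoothly while $\theta$ stays bounded and $\varrho,\tau$ stay in a compact subset of $(0,\infty)$. We verify this for $c$ in a compact subset of $(0,c^*)$.

The equations give $\mathrm E[UV]=0$. In the logistic case, convexity yields $\mathrm E(YU)_-\le\mathrm E\ell(U,Y)\le\log2$. For empirical likelihood, $U_-\le1$. In both cases,
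$$\big(Y(\theta Z+\varrho G)\big)_-\le(YU)_-+\tau|V|,\qquad\|\tau V\|_{L^2}=\sqrt c\,\varrho .$$
Suppose that $(\theta,\varrho)$ diverges. Normalization and Fatou's lemma give a unit vector $(\theta_0,\varrho_0)$ and a number $c'<c^*$ with
$$\mathrm E\big(Y(\theta_0Z+\varrho_0G)\big)_-^2\le c'\varrho_0^2 .$$
If $\varrho_0>0$, this contradicts the definition of $c^*$. If $\varrho_0=0$, it contradicts the fact that $YZ$ takes both signs. So $(\theta,\varrho)$ is bounded.

If $\tau\to\infty$, then $|U|\to\infty$ pointwise, because $\ell'$ has no zero. This contradicts the bound on $\|\tau V\|_{L^2}$.

In the logistic case, $\dot V\le1/4$ gives $\tau\ge4c$. For empirical likelihood, $\mathrm E[UV]=0$ means $\mathrm E|V|=1$. Suppose that $\tau\to0$. The inequality $|V|\ge(-1-\varrho G)/\tau$ then forces $\varrho\to0$. Bounded convergence gives $c=\mathrm E[\tau\dot V]\to0$, a contradiction. Thus $\tau$ is bounded away from zero, and so is $\varrho=\tau N/\sqrt c$.

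This proves existence, and the implicit function theorem gives smoothness in $c$ and $\gamma$. Finally, (2.2) says that $F(\theta,s,\tau)-cs/(2\tau)$ is stationary, and its stationary value is $\mathcal E$. Hence $d\mathcal E/dc=-s/(2\tau)=-\lambda/2$. ∎
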